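\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\vfi}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\de}{\Delta}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\qz}{-q^\Z\cup q^\Z}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the existence of the}

\medskip

{\LARGE\bf quantum normalizer of $\mathbf{SU(1,1)}$ in $\mathbf{SL(2,\C)}$}
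\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\bigskip

\noindent{\sc Abstract}

\medskip

\noindent In 2001 E.~Koelink and J.~Kustermans proved that the normalizer of $SU(1,1)$ in $SL(2,\C)$ has a deformation $\widetilde{SU}_q(1,1)$, $0<q<1$, which is a unimodular locally compact quantum group. We give a short, self-contained proof of their theorem. It rests on one recoupling identity for the coefficients that define the comultiplication, and this identity comes from the symmetry of a double series. On the unit circle the identity provides an explicit unitary intertwining the two iterated comultiplications. At a boundary point it gives the orthogonality relations, which in turn give the invariance of the Haar weight. From the theory of special functions we use only Euler's series and the $q$-Gauss sum.

\section*{Introduction}

The quantization of $SU(1,1)$ on the operator algebra level began with a negative result. In 1991, S.L.~Woronowicz \cite{Wor1} showed that the comultiplication of the Hopf $^*$-algebra of quantum $SU(1,1)$ cannot be realized by closed operators. Three years later, L.I.~Korogodsky \cite{Kor} found that the obstruction can be avoided by passing to the normalizer $\widetilde{SU}(1,1)$ of $SU(1,1)$ in $SL(2,\C)$, and Woronowicz \cite{Wor3} developed this idea on the Hilbert space level. The construction was completed in 2001 by E.~Koelink and J.~Kustermans \cite{KK}. They defined a pair $(M_q,\de)$ by explicit formulas and proved that it satisfies the following definition of Kustermans and S.~Vaes \cite{KV}.

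\medskip

\noindent{\bf Definition 1.} {\it A von Neumann algebraic quantum group consists of a von Neumann algebra $M$ and a unital normal $^*$-homomorphism $\de:M\to M\ot M$ satisfying $(\de\ot\io)\de=(\io\ot\de)\de$, for which there are normal semifinite faithful weights $\vfi$, $\vfi'$ on $M$ with the following properties for all $\om\in M_*^+$ and $a\in M^+$:
\begin{enumerate}
\item $\vfi((\om\ot\io)\de(a))=\om(1)\,\vfi(a)$ whenever $\vfi(a)<\infty$,
\item $\vfi'((\io\ot\om)\de(a))=\om(1)\,\vfi'(a)$ whenever $\vfi'(a)<\infty$.
\end{enumerate}
It is unimodular if one can take $\vfi'=\vfi$.}

\medskip

The comultiplication in \cite{KK} is built from $_1\vfi_1$-functions $a_p(x,y)$ that play the role of Clebsch-Gordan coefficients. Their orthogonality and completeness are quoted from W.A.~Al-Salam and L.~Carlitz \cite{ASC} and from the spectral analysis of N.~Ciccoli, Koelink and T.H.~Koornwinder \cite{CKK}. Most of the work goes into the coassociativity. Two unbounded normal operators on a triple tensor product are shown to have the same domain, by estimating the boundary terms of a two-dimensional summation by parts. A further generator is then treated by means of a strong limit on an enlarged Hilbert space. At the end of \cite[Sec.~5]{KK} the authors point out that explicit Racah coefficients would replace the domain argument, but they do not obtain them.

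In 2010, K.~De Commer \cite{DC1} found a second proof, which is the only other one known to us. He starts from the action of $SU_q(2)$ on the quantum projective plane, computes its spectral decomposition and applies his theory of projective corepresentations \cite{DC2}. The resulting quantum group is then identified with $(M_q,\de)$ through summation formulas. This approach explains why $\widetilde{SU}_q(1,1)$ exists and links it to $SU_q(2)$ and $\widetilde E_q(2)$, but it is indirect and needs considerable preparation.

In this paper we give a direct proof. The products $a_z(x_1,x_2)\,a_p(z,x_3)$ and $a_p(x_1,z)\,a_z(x_2,x_3)$ describe the two ways of bracketing a triple tensor product. We show that their generating functions with respect to $z$ are the same symmetric double series, up to elementary factors. On the unit circle the quotient of these factors has modulus one. This proves the coassociativity on all of $M_q$ at once, without any analysis of unbounded operators, and it gives the Racah coefficients. The same identity yields the orthogonality of the $a_p(x,y)$, after which their completeness follows from one telescoping sum. Nothing proved in \cite{KK}, \cite{CKK} or \cite{DC1} is used.

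Several ingredients come from earlier work. The definitions are those of \cite{KK}. Proposition \ref{sym} and the limit in Lemma \ref{asym} also occur there, and we reprove them by similar manipulations. The generating function in Lemma \ref{gen} is a form of \cite[Lem.~5.1(i)]{CKK}, and the use of such functions to obtain orthogonality relations goes back to Koornwinder and R.F.~Swarttouw \cite{KS}. The symmetry of our double series is the $_3\vfi_2$ transformation of N.A.~Hall \cite{Hall}, \cite[(III.10)]{GR}, who also proved it by changing an order of summation. Our intertwiner is built from Woronowicz' quantum exponential function \cite{Wor2}. This is in line with W.~Groenevelt's computation \cite{Gr1}, \cite{Gr2} of the Racah coefficients for the function algebra of $SU_q(2)$, where the coassociativity is known beforehand.

\smallskip

Here is the plan of the paper. Section 1 describes the von Neumann algebra. In section 2 we state the recoupling identity, derive the orthogonality relations from it and define the comultiplication. Section 3 treats the Haar weight and ends with the main result, Theorem \ref{main}. The recoupling identity and the coassociativity are proved in section 4. Three elementary lemmas on $_1\vfi_1$-functions are proved in the appendix.

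\section*{Notations and conventions.}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. We fix $0<q<1$ and put $Q=q^2$. All shifted factorials are in base $Q$, so $(a)_n=\prod_{i=0}^{n-1}(1-aQ^i)$ for $n\in\N_0\cup\{\infty\}$. Let
$$I_q=-q^{\N}\cup q^{\Z},\qquad \chi(x)=\log_q|x|,\qquad \kappa(x)=\sgn(x)\,x^2 .$$
If $x,y,z,p$ lie in $\qz$, the capitals $X,Y,Z,P$ stand for their images under $\kappa$. Note that $(-X)_\infty>0$ if $x\in I_q$, whereas $(-X)_\infty=0$ if $x\in -q^{-\N_0}$. A fraction such as $x/yp$ means $x/(yp)$.

We need Euler's series \cite[(II.2)]{GR} and the $q$-Gauss sum \cite[(II.8)]{GR}:
\begin{align}
(z)_\infty&=\sum_{j=0}^\infty\frac{(-1)^jQ^{\binom j2}}{(Q)_j}\,z^j, \tag{E}\label{euler}\\
\frac{(az)_\infty(bz)_\infty}{(z)_\infty}&=\sum_{i=0}^\infty\frac{(a)_i(b)_i}{(Q)_i}\,(abzQ^i)_\infty\,z^i\qquad(|z|<1). \tag{G}\label{gauss}
\end{align}
The case $b=0$ of \eqref{gauss} is the $q$-binomial theorem. For $t\ne0$ let $\Theta(t)=\sum_{i\in\Z}(-1)^iQ^{\binom i2}t^i$. Changing the summation index gives
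\begin{equation}
\Theta(Q^jt)=(-t)^{-j}Q^{-\binom j2}\,\Theta(t)\quad(j\in\Z),\qquad\Theta(Q/t)=\Theta(t). \tag{T}\label{theta}
\end{equation}
For arbitrary $Y,Z\in\C$ and $k\in\Z$ we put $\pi_j(Y)=\prod_{i=1}^j(Y+Q^i)=Y^j(-Q/Y)_j$ and
\begin{equation}
\psi_k(Y,Z)=\sum_{j=0}^\infty\frac{\pi_j(Y)\,(Q^{k+1+j}Z)_\infty}{(Q)_j}\,(-1)^jQ^{\binom j2+(k+1)j},\qquad f_k=(-1)^kQ^{\binom{k+1}2}\psi_k . \tag{P}\label{psi}
\end{equation}
These are entire functions of $(Y,Z)$. In the notation of \cite{KK}, $\psi_k(Y,Z)=\Psi(-Q/Y;Q^{k+1}Z;Q,Q^{k+1}Y)$.

The circle $\T$ carries its normalized Haar measure. The identity function on $\T$ is $\zeta$, the constant function is $\one$, and $(\delta_p)_{p\in I_q}$ is the standard basis of $\ell^2(I_q)$.

\section{The von Neumann algebra of quantum $\widetilde{SU}(1,1)$.}

Let $H=L^2(\T)\ot\ell^2(I_q)$. In \cite[Def.~2.3]{KK}, $M_q$ is the von Neumann algebra generated by the closures of the operators
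\begin{align*}
\alpha(\zeta^m\ot\delta_p)&=\sqrt{\sgn(p)+p^{-2}}\ \zeta^m\ot\delta_{qp}, & e(\zeta^m\ot\delta_p)&=\sgn(p)\,\zeta^m\ot\delta_p,\\
\gamma(\zeta^m\ot\delta_p)&=p^{-1}\zeta^{m+1}\ot\delta_p, & u(\zeta^m\ot\delta_p)&=\zeta^m\ot\delta_{-p},
\end{align*}
where $\delta_{-p}=0$ if $-p\notin I_q$. All four commute with $L^\infty(\T)\ot1$. The operators $\gamma$ and $e$ generate $L^\infty(\T\times I_q)$, and any $\delta_p$ can be moved to any other by using $u$, the phase of $\alpha$ and its adjoint. Hence
$$M_q=L^\infty(\T)\ot B(\ell^2(I_q)),\qquad M_q'=L^\infty(\T)\ot1 .$$
This is the only description of $M_q$ that we will use.

\section{The comultiplication and its coefficients.}

Let $c_q=(\sqrt2\,q\,(Q)_\infty(-Q)_\infty)^{-1}$. Put $s(x,y)=-1$ if $x>0>y$, and $s(x,y)=1$ otherwise.

\begin{definition}\label{defa}
For $x,y,p\in I_q$ with $xyp>0$, let $k=\chi(x/yp)$, so that $X=Q^kYP$, and set
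\begin{align*}
b(x;y,p)&=c_q\,|yp|\;q^{\frac12(k+1)(k+2)}\sqrt{\frac{(-Y)_\infty(-P)_\infty}{(-X)_\infty}}\ \psi_k(Y,P),\\
a_p(x,y)&=s(x,y)\,(-1)^{\chi(p)}(-\sgn y)^{\chi(x)}\,|p|^{-1}\,b(x;y,p).
\end{align*}
For all other $x,y,p$ both functions are $0$.
\end{definition}

The functions $a_p$ are exactly those of \cite[Def.~3.1]{KK}. We begin with the symmetries and the asymptotic behavior of $b$.

\begin{proposition}\label{sym}
For $x,y,p\in I_q$,
$$b(x;y,p)=b(x;p,y)=\sgn(p)^{1+\chi(xyp)}(-1)^{\chi(xy)}\,b(y;x,p).$$
In particular, $|b|$ is symmetric in its three variables.
\end{proposition}

\begin{proof}
The first equality holds because $\psi_k$ is symmetric (Lemma \ref{gen}). For the second, assume that $xyp>0$ and let $m=\chi(x/y)$. Since $k=m-\chi(p)$, we have, in the notation of Lemma \ref{swap},
$$b(x;y,p)=D\,(q/|p|)^m\,\psi[X,Y]/(-X)_\infty ,$$
where $D$ is symmetric in $x$ and $y$. If $p>0$, we may assume that $m\ge0$, and Lemma \ref{swap}(1) gives $b(y;x,p)=(-1)^mb(x;y,p)$. If $p=-q^{N+1}$, then $(q/|p|)^mX^N=\sgn(x)^N|xy|^N$ and $xy<0$, so Lemma \ref{swap}(2) gives $b(y;x,p)=(-1)^Nb(x;y,p)$. Both signs agree with the statement.
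\end{proof}

\begin{lemma}\label{asym}
Fix $x,p\in I_q$. Then $b(x;z,p)=O(|z|^N)$ for every $N$ as $z\to0$, and $b(x;z,p)\to|p|\,\delta_{x,p}$ as $z\to+\infty$.
\end{lemma}

\begin{proof}
As $z\to0$, the index $k=\chi(z/xp)$ tends to $+\infty$ and $\psi_k(X,P)\to1$. So $|b(x;z,p)|=|b(z;x,p)|=O(q^{k^2/2})$.

For the second claim we may assume that $xp>0$ and, by the symmetry of $|b|$, that $m=\chi(p/x)\le0$. Let $z=q^{-i}$ with $i\ge0$, so that now $k=i-m$. Since $(-Z)_\infty=2Q^{-\binom{i+1}2}(-Q)_i(-Q)_\infty$,
$$z\,q^{\frac12(k+1)(k+2)}\sqrt{(-Z)_\infty}=q^{\frac12(m-1)(m-2)-mi}\sqrt{2(-Q)_i(-Q)_\infty}.$$
As $i\to\infty$ this tends to $0$ if $m<0$, and to $\sqrt2\,q\,(-Q)_\infty$ if $m=0$. Moreover $\psi_k(Z,P)\to(QX/P)_\infty$ by \eqref{psiX} and \eqref{euler}. The claim follows from the value of $c_q$.
\end{proof}

The central result of this paper is the following recoupling identity. Its proof is given in section 4 and depends only on the appendix and on Lemma \ref{asym}.

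\begin{proposition}\label{rec}
Consider $x,y_1,y_2,y_3\in I_q$ with $xy_1y_2y_3>0$. Put $\rho=xy_3/y_1y_2$ and $\eps=\sgn(y_3)$. Then, for $q<|w|<q^{-1}$,
\begin{multline*}
(-\eps q\rho w)_\infty\sum_{z\in I_q}\frac{b(x;y_1,z)\,b(z;y_2,y_3)}{|z|}\,w^{\chi(x/z)}\\
=(-\eps q\rho/w)_\infty\sum_{z\in I_q}\frac{b(x;y_2,z)\,b(z;y_1,y_3)}{|z|}\,w^{\chi(z/y_3)} .
\end{multline*}
\end{proposition}

By Lemma \ref{asym}, the series on the left converges absolutely for $0<|w|<q^{-1}$ and the series on the right for $|w|>q$.

For $\vt\in\qz$ let $\ell_\vt=\{(x,y)\in I_q^2\mid y=\vt x\}$ and $J_\vt=\{p\in I_q\mid p\vt>0\}$.

\begin{proposition}\label{orth}
The matrix $A=(a_p(x,y))$, with rows indexed by $p\in J_\vt$ and columns by $(x,y)\in\ell_\vt$, is a unitary operator from $\ell^2(\ell_\vt)$ onto $\ell^2(J_\vt)$.
\end{proposition}

\begin{proof}
(1) We first show that the columns are orthonormal. By Definition \ref{defa} this means that
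\begin{equation}\label{col}
\sum_{z\in I_q}z^{-2}\,b(x;y,z)\,b(x';y',z)=\delta_{x,x'}\qquad\text{for }(x,y),(x',y')\in\ell_\vt .
\end{equation}
Apply Proposition \ref{rec} to the quadruple $(x,y,x',y')$, for which $\rho=1$ and $\eps=\sgn(y')$, and take $w=-\eps q/r$ with $Q<r<1$. By Proposition \ref{sym}, $b(z;v,y')=\pm(-\eps)^{\chi(z)}b(v;z,y')$ for $v=x'$ and $v=y$, with signs independent of $z$. We obtain
$$(Q/r)_\infty\,|x|\sum_z\frac{b(x;y,z)\,b(x';y',z)}{z^2}\,r^{\chi(z/x)}=\pm\frac{(r)_\infty}{|y'|}\sum_z b(x;z,x')\,b(y;z,y')\,r^{-\chi(z/y')} .$$
Let $r\uparrow1$. The left hand side is continuous at $r=1$. On the right, $(r)_\infty=(1-r)(Qr)_\infty$. By Lemma \ref{asym} the coefficients decay rapidly as $z\to0$ and tend to $|x'y'|\,\delta_{x,x'}$ as $z\to+\infty$. So by Abel's theorem the right hand side tends to $\pm(Q)_\infty|x'|\,\delta_{x,x'}$. This is \eqref{col} up to a sign, and the sign is $+$ because for $x=x'$ we have a sum of squares.

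Thus $A$ is an isometry, $|a_p(x,y)|\le1$, and $AA^*$ is a projection. It remains to show that the rows of $A$ are nonzero and mutually orthogonal. For then this projection is diagonal with nonzero diagonal entries, so it equals $1$.

\smallskip

(2) Fix $p\in J_\vt$ and let $k=-\chi(\vt p)$. We regard $X=Y/\kappa(\vt)=Q^kYP$ as a function of $Y$ and put
$$F(Y)=f_k(Y,P),\qquad G(Y)=f_{k+1}(Y,P),\qquad h(Y)=|Y|\,(-Y)_\infty/(-X)_\infty .$$
For $(x,y)\in\ell_\vt$, Definition \ref{defa} gives
\begin{equation}\label{row}
a_p(x,y)=\pm C_p\,h(Y)^{\frac12}F(Y),\qquad a_p(qx,y)=\pm C_p'\,\bigl((1+X)h(Y)\bigr)^{\frac12}G(Y),
\end{equation}
with nonzero constants $C_p,C_p'$ and signs that do not depend on $p$. If the row $p$ were zero, the entire function $F$ would vanish identically. By \eqref{con1} so would $f_j(\cdot,P)$ for all $j\ge k$, which contradicts $\psi_j\to1$.

Now take $\tilde p\neq p$ in $J_\vt$, with corresponding $\tilde k$, $\tilde F$, $\tilde G$, and form the Wronskian
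$$W(Y)=\frac{(-Y)_\infty}{(-QX)_\infty}\,\bigl(G(Y)\tilde F(Y)-F(Y)\tilde G(Y)\bigr).$$
By \eqref{con1}, the bracket does not change if $F(Y),\tilde F(Y)$ are replaced by $F(QY),\tilde F(QY)$. Using this form for $W(Y/Q)$ and applying \eqref{con2}, we find for $(x,y)\in\ell_\vt$ that
\begin{equation}\label{green}
W(Y)-W(Y/Q)=(Q^k-Q^{\tilde k})\,\sgn(Y)\,h(Y)\,F(Y)\tilde F(Y).
\end{equation}
Sum this over each of the two halves $y>0$ and $y<0$ of $\ell_\vt$. Both sums telescope, and the end $Y\to0$ contributes $W(0)$ to each. The other end contributes nothing:
\begin{itemize}
\item If the half is bounded, the first point beyond it has $Y=-1$ or $X=-1$. In the first case $(-Y)_\infty=0$. Otherwise $F(Y)=\tilde F(Y)=0$ by Lemma \ref{swap}(3).
\item If the half is unbounded, then \eqref{row} and $|a_p|\le1$ give $W(Y)=O(\sqrt{1+X}/Y)$, which tends to $0$ as $Y\to+\infty$.
\end{itemize}
Subtracting the two sums, we get $\sum_{\ell_\vt}hF\tilde F=0$. So the rows $p$ and $\tilde p$ are orthogonal.
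\end{proof}

Following \cite[Def.~3.6]{KK}, for $i,j,m\in\Z$ and $p\in I_q$ we let $\digamma_{i,j,m,p}\in H\ot H$ be the function
$$\digamma_{i,j,m,p}(\lambda,x,\mu,y)=\delta_{y,\sgn(p)q^mx}\ a_p(x,y)\,\lambda^{i+\chi(y/p)}\mu^{j-\chi(x/p)} .$$
The lines $\ell_\vt$ partition $I_q^2$, so these functions form an orthonormal basis by Proposition \ref{orth}. Let $V:H\ot H\to L^2(\T^2)\ot H$ be the unitary that sends $\digamma_{i,j,m,p}$ to $\zeta^i\ot\zeta^j\ot\zeta^m\ot\delta_p$. Explicitly,
\begin{equation}\label{V}
(V\xi)(\lambda,\mu,w,p)=\sum_{x,y\in I_q}a_p(x,y)\,\lambda^{\chi(p/y)}\mu^{\chi(x/p)}w^{\chi(y/x)}\,\xi(\lambda,x,\mu,y).
\end{equation}
The comultiplication of \cite[Prop.~3.8]{KK} is
$$\de(a)=V^*(1\ot a)V\qquad(a\in M_q).$$
Since $V$ intertwines the multiplications by functions of $(\lambda,\mu)$, the operator $\de(a)$ commutes with $M_q'\ot M_q'$. So $\de$ is an injective unital normal $^*$-homomorphism from $M_q$ into $M_q\ot M_q$.

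\begin{theorem}\label{coass}
We have $(\de\ot\io)\de=(\io\ot\de)\de$.
\end{theorem}

The proof is in section 4 and makes no use of section 3.

\section{The invariant weight.}

For $a\in M_q^+$ define
$$\vfi(a)=\sum_{p\in I_q}p^{-2}\,\langle a(\one\ot\delta_p),\one\ot\delta_p\rangle .$$
This is the weight $\Tr_{\gamma^*\gamma}$ of \cite[Def.~4.1]{KK}. It is normal, being a sum of vector functionals. It is faithful because the vectors $\one\ot\delta_p$ are cyclic for $M_q'$, and semifinite because it is finite on the corners of $M_q$ given by finite subsets of $I_q$.

\begin{proposition}\label{haar}
The weight $\vfi$ is left and right invariant.
\end{proposition}

\begin{proof}
Let $t\in\qz$ and $p,tp\in I_q$. For $x,y\in I_q$ of the same sign as $t$, Definition \ref{defa} and Proposition \ref{sym} give
$$a_p(tp,y)=\pm|p|^{-1}b(tp;p,y),\qquad a_p(x,tp)=\pm\sgn(t)^{\chi(x)}|p|^{-1}b(tp;p,x),$$
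with signs independent of $x$ and $y$. For $x,y$ of the other sign these coefficients vanish. So if also $\tilde p,t\tilde p\in I_q$, Eq.~\eqref{col} implies that
\begin{equation}\label{dual}
\sum_y y^{-2}a_p(tp,y)\,a_{\tilde p}(t\tilde p,y)=p^{-2}\delta_{p,\tilde p}=\sum_x x^{-2}a_p(x,tp)\,a_{\tilde p}(x,t\tilde p).
\end{equation}

Take $c\in M_q$ with $\vfi(c^*c)<\infty$. Every element of $(M_q)_*^+$ is a sum of vector functionals $\om_{\xi,\xi}$, so we need only consider these. Put $T_y\xi=|y|^{-1}(1\ot c)V(\xi\ot\one\ot\delta_y)$. Then
$$\vfi\bigl((\om_{\xi,\xi}\ot\io)\de(c^*c)\bigr)=\sum_y\|T_y\xi\|^2 .$$
Suppose first that $\xi=\sum_x\xi_x\ot\delta_x$ is a finite sum. Substitute $x=tp$ in \eqref{V}. Since $c$ commutes with multiplication by $w$,
$$T_y\xi=|y|^{-1}(\bar\lambda w)^{\chi(y)}\sum_t\mu^{\chi(t)}\sum_pa_p(tp,y)\,\eta_{t,p},\qquad
\eta_{t,p}=\lambda^{\chi(p)}w^{-\chi(tp)}\,\xi_{tp}(\lambda)\ c(\one\ot\delta_p).$$
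The inner sums are finite and do not depend on $\mu$. Only those $t$ with the sign of $y$ contribute, so the terms of the outer sum are orthogonal. Hence \eqref{dual} gives
$$\sum_y\|T_y\xi\|^2=\sum_{t,p}p^{-2}\,\|\xi_{tp}\|^2\,\|c(\one\ot\delta_p)\|^2=\|\xi\|^2\,\vfi(c^*c).$$
So $\xi\mapsto(T_y\xi)_y$ is a multiple of an isometry on a dense subspace. As each $T_y$ is bounded, the same equality holds for all $\xi\in H$. This is left invariance.

For right invariance use $|x|^{-1}(1\ot c)V(\one\ot\delta_x\ot\xi)$ and substitute $y=tp$. Now the powers of $\lambda$ separate the values of $t$, and the second equality in \eqref{dual} gives the same result.
\end{proof}

Theorem \ref{coass} and Proposition \ref{haar} together give the theorem of Koelink and Kustermans \cite[Thm.~4.9]{KK}.

\begin{theorem}\label{main}
For every $0<q<1$, the pair $(M_q,\de)$ is a unimodular von Neumann algebraic quantum group with Haar weight $\vfi$.
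\end{theorem}

\section{Proof of the recoupling identity and of the coassociativity.}

We first prove Proposition \ref{rec} with the lattice points replaced by complex variables. Fix $n\in\Z$. For $Y_1,Y_2,Y_3\in\C$ and $k\in\Z$ put
$$\tau_k=q^{k(k-n)}\,\psi_k(Y_2,Y_3)\,\psi_{n-k}(Y_1,Q^kY_2Y_3),$$
and let $\tau_k'$ be the same expression with $Y_1$ and $Y_2$ interchanged.

\begin{proposition}\label{key}
For all $Y_1,Y_2,Y_3\in\C$, the identity
\begin{equation}\label{keyeq}
(-q^{n+1}Y_3w)_\infty\sum_{k\in\Z}\tau_k\,w^{n-k}=(-q^{n+1}Y_3/w)_\infty\sum_{k\in\Z}\tau'_k\,w^k
\end{equation}
holds coefficientwise. That is, with $e_j=Q^{\binom j2}(q^{n+1}Y_3)^j/(Q)_j$,
\begin{equation}\label{coef}
\sum_{j\ge0}e_j\,\tau_{n-l+j}=\sum_{j\ge0}e_j\,\tau'_{l+j}\qquad(l\in\Z).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $0<|Y_i|<q^{-n-1}$ for $i=1,2,3$, and let $|w|=1$. Put $t=-q^{n+1}w$ and $t'=-q^{n+1}/w$. Then $tt'=Q^{n+1}$ and $\tau_kw^{-k}=f_k(Y_2,Y_3)\,t^{-k}\,\psi_{n-k}(Y_1,Q^kY_2Y_3)$. Expand the last factor by \eqref{psi}. Its $j$-th term depends on $k$ only through $Q^{-kj}$, so the sum over $k$ is given by Lemma \ref{gen}:
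\begin{align*}
\sum_k\tau_kw^{-k}&=\sum_{j\ge0}\frac{\pi_j(Y_1)\,(Q^jtt'Y_2Y_3)_\infty}{(Q)_j}\,(-tt')^jQ^{\binom j2}\,g(Q^jt;Y_2,Y_3)\\
&=\frac{\Theta(t)}{(tY_3)_\infty}\sum_{j\ge0}\frac{\pi_j(Y_1)\,(tY_3)_j\,t'^{\,j}}{(Q)_j}\cdot\frac{(-Q^{j+1}t)_\infty(Q^jtt'Y_2Y_3)_\infty}{(Q^jtY_2)_\infty}.
\end{align*}
The second line uses \eqref{theta}. The change in the order of summation is allowed: by the estimate in Lemma \ref{gen}, the double series is dominated by a multiple of $\sum_j|\pi_j(Y_1)t'^{\,j}|$, which converges since $|t'Y_1|<1$.

Expand the last quotient by \eqref{gauss}, with $a=-Q/Y_2$, $b=t'Y_3$ and $z=Q^jtY_2$. We get $(tY_3)_\infty\sum_k\tau_kw^{-k}=\Theta(t)\,U$, where
$$U=\sum_{i,j\ge0}\frac{\pi_j(Y_1)\,(tY_3)_j\,t'^{\,j}}{(Q)_j}\cdot\frac{\pi_i(Y_2)\,(t'Y_3)_i\,t^i}{(Q)_i}\cdot Q^{ij}\,(-Q^{i+j+1}tt'Y_3)_\infty .$$
This series converges absolutely, and it is invariant under $Y_1\leftrightarrow Y_2$, $t\leftrightarrow t'$. Hence also $(t'Y_3)_\infty\sum_k\tau'_kw^k=\Theta(t')\,U$. Since $\Theta(t')=w^n\,\Theta(t)$ by \eqref{theta}, Eq.~\eqref{keyeq} holds on $\T$. By \eqref{euler} this gives \eqref{coef} for these $Y_i$.

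To finish, we check that both sides of \eqref{coef} are entire in $(Y_1,Y_2,Y_3)$. Let the $Y_i$ range over a bounded set on which $|Y_1|+1\le R$, and let $k\ge0$. Then $\psi_k(Y_2,Y_3)$ is uniformly bounded, and by \eqref{psi} and \eqref{theta},
$$|\psi_{n-k}(Y_1,Q^kY_2Y_3)|\le C\,\Theta(-Q^{n+1-k}R)=C'\,(Q^{n+1}R)^k\,q^{-k(k+1)} .$$
So $\tau_k$ grows at most geometrically as $k\to+\infty$, and the same is true of $\tau'_k$. The factor $Q^{\binom j2}$ in $e_j$ therefore makes both series in \eqref{coef} converge locally uniformly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rec}]
Take $Y_i=\kappa(y_i)$ and $n=\chi(x/y_1y_2y_3)$, so that $q^{n+1}Y_3=\eps q\rho$. Let $z\in\qz$ be determined by $Z=Q^kY_2Y_3$. If $z\in I_q$, Definition \ref{defa} gives
$$\frac{b(x;y_1,z)\,b(z;y_2,y_3)}{|z|}=D\,\tau_k,\qquad
D=c_q^2\,|y_1y_2y_3|\,q^{\frac12n(n+3)+2}\sqrt{\frac{(-Y_1)_\infty(-Y_2)_\infty(-Y_3)_\infty}{(-X)_\infty}} .$$
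If $z\notin I_q$, then $\tau_k=0$ by Lemma \ref{swap}(3). The constant $D$ is symmetric in $y_1,y_2$, so the terms of the other series are $D\,\tau'_k$ with $Z=Q^kY_1Y_3$. By Lemma \ref{asym} both series in \eqref{keyeq} converge absolutely for $q<|w|<q^{-1}$, so \eqref{keyeq} is an identity of functions there. Multiply it by $D\,w^{\chi(y_1)}$.
\end{proof}

Next we restore the signs. For $x_1,x_2,x_3,p\in I_q$ and $\om\in\T$ put
$$\cL(\om)=\sum_za_z(x_1,x_2)\,a_p(z,x_3)\,\om^{\chi(x_3/z)},\qquad\cL'(\om)=\sum_za_p(x_1,z)\,a_z(x_2,x_3)\,\om^{\chi(z/x_1)} .$$
For $j\in\Z$ let $\Phi_j(\om)=(-q^{j+1}\om)_\infty/(-q^{j+1}\bar\om)_\infty$. For $\om\ne-1$ this is well defined and has modulus one.

\begin{lemma}\label{racah}
Let $j=\chi(x_1x_3/x_2p)$. Then $\cL'(\om)=\Phi_j(\om)\,\cL(\om)$ for $\om\neq-1$.
\end{lemma}

\begin{proof}
Both sides vanish unless $x_1x_2x_3p>0$, so assume this. Put $\eps_i=\sgn(x_i)$. We have
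\begin{equation}\label{cocycle}
s(\eps_1,\eps_2)\,s(\eps_1\eps_2,\eps_3)=\eps_3\,s(\eps_1,\eps_2\eps_3)\,s(\eps_2,\eps_3),
\end{equation}
since both sides equal $s(\eps_1,\eps_2)$ if $\eps_3=1$ and $-\eps_1\eps_2\,s(\eps_1,\eps_2)$ if $\eps_3=-1$. Let $\sigma$ be this sign multiplied by $(-1)^{\chi(p)}(-\eps_2)^{\chi(x_1)}$. By Proposition \ref{sym},
$$a_z(x_2,x_3)=s(\eps_2,\eps_3)\,\eps_3^{1+\chi(x_3z)}\,|z|^{-1}\,b(z;x_2,x_3).$$
Insert Definition \ref{defa} for the other three coefficients. In $\cL$ only $\sgn(z)=\eps_1\eps_2$ occurs, and in $\cL'$ only $\sgn(z)=\eps_2\eps_3$. So \eqref{cocycle} gives
\begin{align*}
a_z(x_1,x_2)\,a_p(z,x_3)&=\sigma\,\eps_3^{\chi(z)}\ b(x_1;x_2,z)\,b(z;p,x_3)/|pz|,\\
a_p(x_1,z)\,a_z(x_2,x_3)&=\sigma\,\eps_3^{\chi(x_1x_3z)}\ b(x_1;p,z)\,b(z;x_2,x_3)/|pz| .
\end{align*}
Now apply Proposition \ref{rec} to the quadruple $(x_1,x_2,p,x_3)$, for which $\rho=q^j$, at $w=\eps_3\om$. After multiplication by $\sigma\,\eps_3^{\chi(x_1)}\om^{\chi(x_3/x_1)}/|p|$ it reads $(-q^{j+1}\om)_\infty\,\cL(\om)=(-q^{j+1}\bar\om)_\infty\,\cL'(\om)$.
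\end{proof}

\begin{proof}[Proof of Theorem \ref{coass}]
Apply $V$ to the first two factors of $H^{\ot3}$, and then to the resulting copy of $H$ and the third factor. This gives a unitary $V_l:H^{\ot3}\to L^2(\T^4)\ot H$. Starting with the last two factors instead gives a unitary $V_r$. We order the variables as $(\lambda_1,\lambda_2,\lambda_3,\eta,w,p)$, where $\lambda_i$ is the circle variable of the $i$-th factor and $\eta$ that of the intermediate copy of $H$. For $a\in M_q$,
$$(\de\ot\io)\de(a)=V_l^*(1\ot a)V_l,\qquad(\io\ot\de)\de(a)=V_r^*(1\ot a)V_r .$$
Let $\xi=f\ot\delta_{x_1}\ot\delta_{x_2}\ot\delta_{x_3}$ with $f\in L^2(\T^3)$, and write $j=\chi(x_1x_3/x_2p)$. Using \eqref{V} twice, we find
\begin{align*}
V_l\xi&=f\,\eta^{-j}\sum_za_z(x_1,x_2)\,a_p(z,x_3)\,\lambda_1^{\chi(z/x_2)}\lambda_2^{\chi(x_1/z)}\lambda_3^{\chi(z/p)}w^{\chi(x_3/z)},\\
V_r\xi&=f\,\eta^{j}\sum_za_p(x_1,z)\,a_z(x_2,x_3)\,\lambda_1^{\chi(p/z)}\lambda_2^{\chi(z/x_3)}\lambda_3^{\chi(x_2/z)}w^{\chi(z/x_1)} .
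\end{align*}
With $\om=w\bar\lambda_1\lambda_2\bar\lambda_3$ and $\Lambda=\lambda_1^{\chi(x_3/x_2)}\lambda_2^{\chi(x_1/x_3)}\lambda_3^{\chi(x_3/p)}$, this becomes
$$V_l\xi=f\Lambda\,\eta^{-j}\,\cL(\om),\qquad V_r\xi=f\Lambda\,\eta^{j}\,(\lambda_1\lambda_3)^{-j}\,\cL'(\om).$$
Define a unitary $\cR$ on $L^2(\T^4)\ot H$ by
\begin{equation}\label{R}
\cR(\eta^{-j}h)=\eta^j\,(\lambda_1\lambda_3)^{-j}\,\Phi_j(\om)\,h
\end{equation}
for all $j\in\Z$ and all $h$ that do not depend on $\eta$. Lemma \ref{racah} says that $V_r=\cR V_l$. On the last factor $H$, the operator $\cR$ acts only through multiplication by functions of $w$, so it commutes with $1\ot M_q$. Hence $V_r^*(1\ot a)V_r=V_l^*(1\ot a)V_l$.
\end{proof}

Eq.~\eqref{R} also supplies the Racah coefficients asked for in \cite[Sec.~5]{KK}. They vanish between different values of $p$. Up to signs and a relabelling of the bases, the others are the Fourier coefficients of the functions $\Phi_j$. These functions are restrictions to circles of the quantum exponential function of \cite{Wor2}, and their Fourier coefficients are Hahn-Exton $q$-Bessel functions, see \cite{KS}.

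\section{Appendix}

Here we prove the properties of the functions \eqref{psi} that were used above.

\begin{lemma}\label{gen}
The function $\psi_k(Y,Z)$ is symmetric in $Y,Z$, and tends to $1$ locally uniformly as $k\to+\infty$. If $t\ne0$, $|tY|<1$ and $|tZ|<1$, then
$$g(t;Y,Z):=\Theta(t)\,\frac{(-Qt)_\infty}{(tY)_\infty(tZ)_\infty}=\sum_{k\in\Z}f_k(Y,Z)\,t^{-k},$$
and there is a constant $C$ such that $\sum_k|f_k(Y,Z)|\,|Q^jt|^{-k}\le C\,|t|^{-j}Q^{-\binom j2}$ for all $j\in\N_0$.
\end{lemma}

\begin{proof}
By the $q$-binomial theorem,
$$\frac{(-Qt)_\infty}{(tY)_\infty(tZ)_\infty}=\sum_{N\ge0}h_N\,t^N,\qquad h_N=\sum_{j+l=N}\frac{\pi_j(Y)\,Z^l}{(Q)_j(Q)_l}.$$
So $h_N$ is symmetric in $Y,Z$. Expanding the infinite product in \eqref{psi} by \eqref{euler}, we get
$$\psi_k=\sum_{N\ge0}(-1)^NQ^{\binom N2+(k+1)N}\,h_N,\qquad f_k=\sum_{N\ge0}(-1)^{N+k}Q^{\binom{N+k+1}2}\,h_N .$$
The first formula proves the first two claims. The second shows that $f_k$ is the coefficient of $t^{-k}$ in $\Theta(t)\sum_Nh_Nt^N$. It also gives $\sum_k|f_k|\,r^{-k}\le\Theta(-r)\sum_N|h_N|\,r^N$ for $r>0$. Take $r=Q^j|t|$ and use \eqref{theta}.
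\end{proof}

\begin{lemma}
For $Y,Z\in\C$ and $k\in\Z$,
\begin{gather}
f_k(QY,Z)=f_k(Y,Z)-Yf_{k+1}(Y,Z), \label{con1}\\
(1+Q^kYZ)\,f_{k+1}(Y,Z)-(1+Y/Q)\,f_{k+1}(Y/Q,Z)=Q^kY\,f_k(Y,Z). \label{con2}
\end{gather}
\end{lemma}

\begin{proof}
Eq.~\eqref{con1} follows from $g(t;QY,Z)=(1-tY)\,g(t;Y,Z)$. By \eqref{theta} we also have $t(1+Qt)\,g(Qt;Y/Q,Z)=(tZ-1)\,g(t;Y,Z)$. The coefficient of $t^{-k}$ gives
$$Q^{-k-1}\bigl(f_{k+1}(Y/Q,Z)+f_{k+2}(Y/Q,Z)\bigr)=Zf_{k+1}(Y,Z)-f_k(Y,Z).$$
Multiply by $Q^kY$ and eliminate $f_{k+2}$ by \eqref{con1} to get \eqref{con2}.
\end{proof}

For the last lemma fix $p\in I_q$. If $X,Y\in-Q^\Z\cup Q^\Z$ and $X=Q^kYP$ with $k\in\Z$, we write $\psi[X,Y]=\psi_k(Y,P)$. By \eqref{psi},
\begin{equation}\label{psiX}
\psi[X,Y]=\sum_{j\ge0}\frac{(-Q/Y)_j\,(Q^{j+1}X/Y)_\infty}{(Q)_j}\,(-1)^jQ^{\binom j2}(QX/P)^j .
\end{equation}

\begin{lemma}\label{swap}
\begin{enumerate}
\item If $p>0$ and $X=Q^mY$ with $m\in\N_0$, then
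$$(-X)_\infty\,\psi[Y,X]=(-Q/P)^m\,(-Y)_\infty\,\psi[X,Y].$$
\item If $p=-q^{N+1}$, then $\psi[X,Y]=(-X)_\infty\,X^N\,S(X,Y)$ with $S$ symmetric.
\item If $y\in I_q$ and $Q^kYP\le-1$, then $\psi_k(Y,P)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first $m$ terms of the series \eqref{psiX} for $\psi[Y,X]$ vanish. Shifting the index by $m$ gives
$$\psi[Y,X]=(-Q/X)_m\,Q^{\binom m2}\,(-QY/P)^m\,\psi[X,Y].$$
Now use $(-Q/X)_m\,Q^{\binom m2}\,Y^m=(-Y)_m$ and $(-Y)_m(-X)_\infty=(-Y)_\infty$.

(2) By the symmetry of $\psi_k$ we may interchange $Y$ and $P$ on the right of \eqref{psiX}. The series then stops at $j=N$. Inserting
$$(Q^{-N})_j=(-1)^jQ^{\binom j2-Nj}\frac{(Q)_N}{(Q)_{N-j}},\qquad(-Q^{j-N}X)_\infty=(-X)_\infty\,X^{N-j}Q^{-\binom{N-j+1}2}(-Q/X)_{N-j},$$
we obtain
$$\psi[X,Y]=(-X)_\infty\,X^N\,Q^{-\binom{N+1}2}(Q)_N\sum_{j=0}^N\frac{Q^{\binom{j+1}2}Y^{-j}}{(Q)_j}\cdot\frac{(-Q/X)_{N-j}}{(Q)_{N-j}} .$$
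By \eqref{euler} and the $q$-binomial theorem, the sum is the coefficient of $t^N$ in $(-Qt/Y)_\infty(-Qt/X)_\infty/(t)_\infty$. So it is symmetric in $X,Y$.

(3) One of $y,p$ is negative, and by the symmetry of $\psi_k$ we may assume that it is $p$. Then (2) applies, and $(-X)_\infty=0$ for $X=Q^kYP$.
\end{proof}

\end{document}
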